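\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{Optimal $s$-Channel Scans and the Higgs Mass Sum Rule for Overlapping Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The proposed muon collider test of the supersymmetric Higgs mass sum rule requires the $H$--$A$ splitting to exceed one third of the sum of the widths. We remove this restriction. For any number of interfering resonances we find in closed form the smallest statistical error on a mass or width that a model-independent energy scan can reach, and the scan that reaches it. For a CP-conserving pair, five unpolarized points measure the splitting well inside the excluded region. With transverse polarization the error stays finite at exact degeneracy, and its optimal worst-case value is determined to 0.7\%. An inversion formula separates the splitting from CP-violating mixing without knowledge of the beam spectrum.
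\end{abstract}

\maketitle

{\bf Introduction:\ }
The light Higgs boson mass is now a precision observable. If the heavy states $H$ and $A$ of the minimal supersymmetric standard model (MSSM) are found, their mass difference will test the radiative corrections to the Higgs sector. Berger\cite{Berger} showed that $s$-channel scans\cite{BBGH} could measure the correction to the neutral mass sum rule to about one part in $10^3$. He estimated that the method fails when
\be
|M_H-M_A|<\tfrac13(\Gamma_H+\Gamma_A)\;,
\label{rule}
\ee
as is typical for large $M_A$ and $\tan\beta$.

This rule was adopted in the review of Ref.~\cite{Djouadi}, which also describes a six-point scan of a resolved pair. Eichten and Martin\cite{EM} went below it at one benchmark by fitting a simulated uniform scan. Polarization is known to distinguish $H$ from $A$\cite{GGP,ACL}, and Choi and Drees\cite{CD} suggested reading the splitting from the energy dependence of asymmetries. These studies do not determine the best attainable error. General methods for optimizing scans\cite{Mo} and designs for rational regression\cite{DMP,Papp} exist, but we know of no closed solution for overlapping resonances.

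The purpose of this note is to give such a solution and apply it to the sum rule. The main results are Eqs.~(\ref{main}), (\ref{pair}), (\ref{five}), (\ref{invert}) and (\ref{minimax}).

{\bf The Sum Rule and the Scan:\ }
With $\delta=M_H-M_A$, the correction\cite{Berger90} to the tree-level sum rule\cite{Inoue} is
\be
\Delta=M_h^2-M_Z^2+(M_H+M_A)\,\delta\;.
\label{sum}
\ee
As in Ref.~\cite{Berger}, we take $M_h$ and $M_Z$ to be precisely known, so the task is to measure $\delta$.

We use the narrow-resonance approximation with a flat background $B$. Cross sections include efficiencies, and the beams are monochromatic unless stated otherwise. A scan assigns luminosities $L_j$, with total $L$, to energies $E_j$ and records Poisson counts. The error $\epsilon(y)$ on a quantity $y$ is the large-luminosity statistical error ($\Delta\chi^2=1$), with the other fit parameters free.

Let a dot denote the derivative along a direction in parameter space. We need two facts, which are the two sides of Elfving's theorem\cite{Elfving}.

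(i) Suppose a direction has $|\dot\sigma|\le\sqrt\sigma$ at every energy. Its Fisher information $\sum_jL_j\dot\sigma_j^2/\sigma_j$ is at most $L$, so every scan has $\epsilon(y)\ge|\dot y|/\sqrt L$. This includes adaptive scans, for which $L_j$ is replaced by its expectation. It also survives smearing with a normalized spectrum, since $|\langle\dot\sigma\rangle|\le\langle\sqrt\sigma\rangle\le\langle\sigma\rangle^{1/2}$.

(ii) Suppose $\dot y=\sum_jw_j\dot\sigma_j/\sqrt{\sigma_j}$ for every direction. The corresponding linear estimator has variance $\sum_jw_j^2/L_j$. Choosing $L_j\propto|w_j|$ gives $\epsilon(y)=\sum_j|w_j|/\sqrt L$.

The energies and weights in (ii) depend on the unknown parameters. A preliminary scan with luminosity $\propto L^{2/3}$ fixes them to ${\cal O}(L^{-1/3})$. Linearizing about its result leaves a remainder ${\cal O}(L^{-2/3})$, so the asymptotic error is unaffected.

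{\bf Precision Limit for Any Higgs Sector:\ }
Consider $n$ resonances with distinct poles $z_k=M_k-i\Gamma_k/2$. For a function $F$ write $F^*(E)=\overline{F(\bar E)}$. Each amplitude is a constant plus simple poles, so
\be
\sigma(E)=\frac{Q(E)}{D(E)D^*(E)}\;,\qquad D=\prod_{k=1}^n(E-z_k)\;,
\label{shape}
\ee
where $Q$ is a real polynomial of degree $2n$ with leading coefficient $B>0$. We leave all $4n+1$ real parameters free. This allows for any couplings, CP-violating mixing, and interference with the continuum, while $n>2$ covers nonminimal Higgs sectors.

Assume that $\sigma>0$ and $Q(z_k)\ne0$. Factor $Q=NN^*$, with the zeros of $N$ below the real axis, and define
\be
C_k=\frac{D^*(z_k)^2}{N(z_k)D'(z_k)}\;.
\ee
Then the smallest errors over all scans are
\be
\epsilon_{\min}(M_k)=\tfrac12\,\epsilon_{\min}(\Gamma_k)=\frac{|C_k|}{2\sqrt L}\;,
\label{main}
\ee
and each is attained with $4n$ points.

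To prove this, write $\dot\sigma=U/(DD^*)^2$. Here $U=\dot QDD^*-Q(\dot DD^*+D\dot D^*)$ is a real polynomial of degree at most $4n$. Since $\dot D(z_k)=-\dot z_kD'(z_k)$,
\be
U(z_k)=Q(z_k)D'(z_k)D^*(z_k)\,\dot z_k\;.
\ee
Thus $U=0$ forces $\dot z_k=0$ and then $\dot Q=0$. Counting dimensions, every such polynomial $U$ occurs. Now put $\Omega=D^3N$, which has degree $4n$, and $g=U/\Omega^*$. Then
\be
\dot z_k=C_k\,g(z_k)\;,\qquad |g(E)|=\frac{|\dot\sigma|}{\sqrt\sigma}\quad(E\ \text{real})\;.
\label{g}
\ee
Take any $y={\rm Re}\sum_k\alpha_kz_k$ and set $c_k=\alpha_kC_k$. Fix the free phase of $N$ so that $\sum_kc_k\ge0$.

For the lower bound choose $U=(\Omega+\Omega^*)/2$, a polynomial of the classical Bernstein--Szeg\H{o} type\cite{Achieser}. It has $|g|\le1$ on the real axis and $g(z_k)=1/2$. By (i),
\be
\epsilon(y)\ge\frac1{2\sqrt L}\sum_kc_k\;.
\label{lower}
\ee

For the upper bound, write $\Omega=|\Omega|e^{-i\vartheta}$ on the real axis. All zeros of $\Omega$ lie below the axis, so $\vartheta'>0$ and $\vartheta$ increases by $4n\pi$. Hence $\Omega$ is real at exactly $4n$ energies $E_j$, and these are the scan points. One of them may be $E=\infty$, meaning a run off resonance. Define
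\be
K(E)=\frac i2\sum_k\left[\frac{c_k}{E-z_k}-\frac{\bar c_k}{E-\bar z_k}\right],
\ee
which is real on the axis and falls like $E^{-2}$ because $\sum_kc_k$ is real.

The residues of $KU/(\Omega-\Omega^*)$ sum to zero. Those at $z_k$ and $\bar z_k$ add up to $-i\,{\rm Re}[c_kg(z_k)]$. The residue at $E_j$ is $iKg/2\vartheta'$, and if $E_j=\infty$ the residue at infinity is the limit of this expression. Therefore
\be
\dot y=\sum_{j=1}^{4n}w_j\,g(E_j)\;,\qquad w_j=\frac{K(E_j)}{2\vartheta'(E_j)}\;.
\label{quad}
\ee
Since $\Omega(E_j)$ is real, $g(E_j)=\pm\dot\sigma_j/\sqrt{\sigma_j}$ with fixed signs, and (ii) applies. The polynomial used for Eq.~(\ref{lower}) has $g(E_j)=1$, so Eq.~(\ref{quad}) gives $\sum_jw_j=\frac12\sum_kc_k$. It follows that $L_j\propto w_j$ attains Eq.~(\ref{lower}) whenever $K\ge0$.

For a single mass ($\alpha_k=1$) or width ($\alpha_k=2i$) one has $K=c_k\Gamma_k/(2|E-z_k|^2)>0$. This proves Eq.~(\ref{main}). For example, one Breit--Wigner peak of height $S$ gives
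\be
\epsilon_{\min}(M)=\frac{\Gamma}{(\sqrt{S+B}-\sqrt B)\sqrt L}\;.
\ee

{\bf Two Overlapping Higgs Bosons:\ }
In the decoupling limit the two heavy states have nearly equal widths and rates. We evaluate the errors where they are equal, without imposing equality in the fit. Measuring $E$ from the mean mass,
\be
\sigma=B+\frac{S\Gamma^2}8\sum_{k=1}^2\frac1{|E-z_k|^2}\;,\quad z_{1,2}=\frac{\pm\delta-i\Gamma}2\;,
\label{sym}
\ee
so each peak has height $S/2$. This shape is even in $\delta$, and for now we take $\delta>0$.

Let $r=|z_k|$, $\tan\psi=\delta/\Gamma$ and $\sigma_0=B+S\cos^2\psi$. Multiplying out confirms that
\begin{align}
N&=\sqrt B\,E^2+imrE-r^2\sqrt{\sigma_0}\;,\nonumber\\
m&=\big[(\sqrt{\sigma_0}+\sqrt B)^2-4B\sin^2\psi\big]^{1/2}\;.
\end{align}
Using $z_1=-ire^{i\psi}$ gives $D^*(z_1)=-2\Gamma re^{i\psi}$ and $N(z_1)=r^2e^{i\psi}V$, where
\be
V=m-\sqrt{\sigma_0}\,e^{-i\psi}-\sqrt B\,e^{i\psi}\;.
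\ee
Because $\sigma_0>B$, the phase $\chi$ of $V$ lies between $0$ and $\pi/2$. For $y=\delta$ one finds $c_1=\bar c_2=4\Gamma^2e^{i\psi}/(\delta V)$ and
\be
|D|^2K=2r|c_1|\left[E^2\cos(2\psi-\chi)+r^2\cos\chi\right].
\ee
This is positive for $\psi\le\pi/4$. Hence for any background,
\begin{align}
\epsilon_{\min}(M_{H,A})&=\frac{2\Gamma^2}{\delta\,|V|\sqrt L}\;,\nonumber\\
\epsilon_{\min}(\delta)&=\frac{4\Gamma^2}{\delta\sqrt L}\,{\rm Re}\,\frac{e^{i\psi}}V\qquad(\delta\le\Gamma)\;.
\label{pair}
\end{align}
The range covers every nonzero splitting in Eq.~(\ref{rule}). As $B\to0$ one has $\chi\to(\pi-\psi)/2$, and the result extends to $\psi<2\pi/5$, or $\delta\lesssim3\Gamma$:
\be
\epsilon_{\min}(\delta)=\frac{2\Gamma}{\sqrt{SL}}\,\frac{1+2\cos\psi}{\sin\psi}\;.
\ee
No threshold appears at $\delta=2\Gamma/3$.

{\bf A CP-conserving Higgs Sector:\ }
If CP is conserved the two peaks add incoherently, and a fit that uses this does better. The two masses, two widths, two heights and $B$ remain free. For negligible background, at most five energies on the resonance give
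\be
\epsilon(\delta)\le\frac{2\Gamma^2}{\delta\sqrt{SL}}\qquad(0<\delta\le2\Gamma/3)\;,
\label{five}
\ee
and the constant 2 cannot be lowered.

Average the rates at $\pm E$. At Eq.~(\ref{sym}), variations of the mean mass and of the differences in width and height are odd in $E$, so they drop out. Set $E=r\tan\phi$, $u=\cos2\phi$ and $\kappa=\sin^2\psi$. The signal $f=\sigma-B$ is
\be
f=S(1-\kappa)\frac{1+u}{2W}\;,\qquad W=1-\kappa(1-u^2)\;.
\ee
With $\rho=\dot r/r$ one has $\dot u=\rho(1-u^2)$ and $\dot\kappa=2\kappa(\dot\delta/\delta-\rho)$. Writing $f_0$ for the signal at $E=0$,
\begin{align}
&\frac W{1-u^2}\bigg(\frac{\dot f}f-\frac{\dot f_0}{f_0}\bigg)=2\kappa\frac{\dot\delta}\delta+q\rho\;,\label{vary}\\
&q=\frac1{1+u}-\kappa(3+u)\;.\nonumber
\end{align}
Eliminating $\rho$ between two angles $\phi_1,\phi_2$ gives $2\kappa\dot\delta/\delta=\sum_{j=0}^2a_j\dot f_j/f_j$, where
\be
a_1=\frac{q_2W_1}{(q_2-q_1)(1-u_1^2)}\;,\qquad a_0=-a_1-a_2\;,
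\ee
and $a_2$ follows from $a_1$ by $1\leftrightarrow2$. Including a background run off resonance, (ii) yields
\be
\epsilon(\delta)=\frac\delta{2\kappa\sqrt L}\bigg[\sum_j\frac{|a_j|\sqrt{f_j+B}}{f_j}+\sqrt B\,\Big|\sum_j\frac{a_j}{f_j}\Big|\bigg].
\label{fiveB}
\ee
For $B=0$, Eq.~(\ref{five}) thus amounts to
\be
T\equiv\sum_j\frac{|a_j|\sqrt{W_j}}{\cos\phi_j}\le4(1-\kappa)^{3/2}\quad(\kappa\le4/13)\;.
\ee

For $\kappa\le3/13$ take $\phi_1=36^\circ$ and $\phi_2=72^\circ$. Then $q_1>0$, $a_1>-a_2>0$ and $\sec\phi_{1,2}=\sqrt5\mp1$, so $T\le\sqrt5\,(a_1+|a_2|)$. As $\kappa$ grows, $q_2-q_1$ increases while $q_j$ and $W_j$ decrease. Keeping only the decrease of $W_1$ in $a_1$ and of $q_1$ in $a_2$,
\begin{align}
T&\le\Big(2+\tfrac2{\sqrt5}\Big)(1-0.9\kappa)+\Big(2-\tfrac2{\sqrt5}\Big)(1-4.3\kappa)\nonumber\\
&\le4-6\kappa\le4(1-\kappa)^{3/2}\;.
\end{align}
For $3/13\le\kappa\le4/13$ take instead $u_1=\sqrt{1+1/\kappa}-2$, which lies between $0$ and $0.31$ and makes $q_1=a_2=0$. Then $a_1<0.88$ and $W_1/\cos^2\phi_1<1.6$, so $T<2<4(9/13)^{3/2}$.

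To see that the constant is sharp, put $\dot f_0/f_0=1$, $\rho=2$ and $2\kappa\dot\delta/\delta=-4$ in Eq.~(\ref{vary}). As $\kappa\to0$, $\dot f/f$ tends uniformly to $4u^2-2u-1=\cos5\phi/\cos\phi$, so $\dot f/\sqrt f\to\sqrt S\cos5\phi$. By (i), every unpolarized counting scan has $\epsilon(\delta^2)\ge4\Gamma^2/\sqrt{SL}$ in this limit, matching Eq.~(\ref{five}). The splitting therefore lies within one standard deviation of zero when
\be
\delta\lesssim2\Gamma\,(SL)^{-1/4}\;.
\label{floor}
\ee
This replaces Eq.~(\ref{rule}) as the resolution limit of the unpolarized line shape.

{\bf CP-violating Mixing:\ }
Mixing of $H$ and $A$ also moves the poles\cite{Pilaftsis}, so the pole splitting cannot distinguish it from a CP-even correction to Eq.~(\ref{sum}). Polarized line shapes separate the two exactly.

The CP-even and CP-odd spin-zero muon pair states couple to the two heavy bosons through a matrix $Y$, assumed invertible. If $\cH_0$ is the complex mass matrix, define $\cH=Y^{-1}\cH_0Y$ and $G=(E-\cH)^{-1}$. The rate into a given channel is described by the Hermitian matrix
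\be
\Sigma=G^\dagger FG=\Sigma_0+\vec\Sigma\cdot\vec\tau\;,
\ee
with $\vec\tau$ the Pauli matrices. We take the decay matrix $F$ to be positive definite, as it is for $b\bar b$. After integration over the azimuth\cite{ACL},
\begin{align}
\sigma={}&B+(1+P_L^+P_L^-)\Sigma_0+(P_L^++P_L^-)\Sigma_2\nonumber\\
&+P_T^+P_T^-(\Sigma_3\cos\zeta+\Sigma_1\sin\zeta)\;,
\label{pol}
\end{align}
up to sign conventions for $\Sigma_{1,2}$. Here $\zeta$ is the angle between the transverse polarizations, and $B$ depends only on $P_L^\pm$. Four settings with known polarizations determine $\Sigma$.

Let $X=\int_0^\infty dt\,e^{i\cH^\dagger t}Fe^{-i\cH t}$, which is positive definite. Differentiating the integrand gives the Bell--Steinberger type relation $F=i(X\cH-\cH^\dagger X)$, and hence $\Sigma=i(XG-G^\dagger X)$.

Now convolve $\Sigma$ with any spin-independent spectrum $\lambda$ of finite mean, describing beam spread and soft radiation. Only $G$ has poles below the real axis. For $t>0$ the Fourier transform of the observed matrix is therefore
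\be
\hat\Sigma(t)=\int dE\,e^{-iEt}\,\Sigma_{\rm obs}(E)=2\pi\hat\lambda(t)\,Xe^{-i\cH t}\;.
\ee
Flat backgrounds contribute only at $t=0$. Wherever $\hat\lambda\ne0$, and in particular at small $t$,
\be
i\,\hat\Sigma^{-1}\frac{d\hat\Sigma}{dt}=\cH+i\,\frac{\hat\lambda'}{\hat\lambda}\,{\bf 1}\;.
\label{invert}
\ee
The traceless part of the left side equals that of $\cH$, whatever the spectrum, decay couplings or overall efficiency. A similar cancellation is used for correlation matrices on the lattice\cite{LW}.

The quantity ${\rm Re}(\cH_{11}-\cH_{22})$ is the CP-even splitting in the basis defined by the muon couplings. It equals $\delta$, with its sign, when CP is conserved. The off-diagonal entries measure the mixing. No diagonalization is involved, so the formula holds even when the poles coincide.

Equation~(\ref{invert}) uses all energies, but it also controls finite scans. Let $\lambda$ be a known radiator convolved with a Gaussian of unknown variance $v$. Suppose a variation leaves all four line shapes unchanged. The limit $E\to\infty$ fixes the backgrounds, and $t\to0^+$ gives $\dot X=0$. Equation~(\ref{invert}) gives $\dot\cH=i\dot v\,t\,{\bf 1}$ for all small $t$, so $\dot\cH=0$ and $\dot v=0$.

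The parameter derivatives of the line shapes are thus linearly independent, and some finite scan has a nonsingular Fisher matrix. It remains nonsingular in a neighborhood, and finitely many neighborhoods cover any compact parameter region. The union of these scans measures every entry of $\cH$ with error ${\cal O}(L^{-1/2})$, uniformly in the splitting and the mixing.

{\bf Two Examples:\ }
Reference~\cite{Berger} scans each resolved peak at $M_A=350$~GeV with eleven points spaced by about $\Gamma/2$. With luminosity $L/2$ per peak and $B=0$, the information on each mass is
\be
\frac{4SL}{11\Gamma^2}\sum_{x=-5}^5\frac{x^2}{(1+x^2)^3}\;,
\ee
which gives $\epsilon(\delta)=4.0\,\Gamma/\sqrt{SL}$. Now move the same peaks to $\delta=\Gamma/2$, inside the region of Eq.~(\ref{rule}). The five-point scan has $T=2.08$ and $\epsilon(\delta)=2.9\,\Gamma/\sqrt{SL}$. For $B=0.05S$ the two coefficients are 4.6 and 3.2.

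At equal luminosity, the overlapping pair is thus measured better than the resolved pair was. Scaling from the quoted 15~MeV per mass, $\epsilon(\delta)$ falls from 21 to about 15~MeV, and $\epsilon(\Delta)$ from 15 to about 11~GeV$^2$.

Eichten and Martin\cite{EM} use 500~fb$^{-1}$ near 1555~GeV with $\delta=10$~GeV and obtain each mass to 0.5~GeV. Symmetrizing their fitted parameters gives $\Gamma=19.65$~GeV, $S=1277$~fb and $B=40$~fb, so $|V|=12.45$~fb$^{1/2}$. Equation~(\ref{pair}) gives 0.28~GeV for either mass, or 0.39~GeV for both if the luminosity is shared. These errors are smaller although our fit has two more free parameters.

They quote no error on the splitting. For their incoherent fit, $(a_0,a_1,a_2)=(-0.868,0.916,-0.048)$ and Eq.~(\ref{fiveB}) gives $\epsilon(\delta)=73$~MeV. This determines $\Delta\simeq3.8\times10^4$~GeV$^2$ to 0.6\%.

{\bf Exact Mass Degeneracy:\ }
The $1/\delta$ growth of the unpolarized error is the analogue of Rayleigh's curse in imaging, which can be lifted by changing the measurement\cite{TNL}. Here transverse polarization lifts it. Assume CP conservation and let $p=P_T^+P_T^-$. At $\zeta=0,\pi$, Eq.~(\ref{pol}) becomes
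\be
\sigma_\pm=B+(1\pm p)f_H+(1\mp p)f_A\;,
\ee
where $f_k$ is the unpolarized peak of state $k$, with height $S_k$. Define
\be
\epsilon_*=\frac\Gamma{2pS\sqrt L}\,\min_{x>0}\frac{(1+x^2)^2}x\sqrt{B+\frac S{1+x^2}}\;.
\label{star}
\ee
For $B=0$ this is $3\sqrt3\,\Gamma/(4p\sqrt{SL})$. For the pair in Eq.~(\ref{sym}), the best transversely polarized scan satisfies
\be
\epsilon_*\le\sup_\delta\,\epsilon_{\min}(\delta)\le1.007\,\epsilon_*\;.
\label{minimax}
\ee

For the lower bound take $\delta=0$ and $x=2E/\Gamma$. At any $\zeta$ one has $\sigma=B+S/(1+x^2)$ and $|\partial_\delta\sigma|\le2pS|x|/[\Gamma(1+x^2)^2]$. Then (i) gives $\epsilon(\delta)\ge\epsilon_*$.

For the upper bound, note that
\be
\frac{(1+p)\sigma_+-(1-p)\sigma_-}{4p}=f_H+\frac B2\;.
\ee
Take the difference of this combination between the energies $M_H\pm x\Gamma_H/2$. Its variation is $8xS_H\dot M_H/[\Gamma_H(1+x^2)^2]$, since the width, height and background cancel. The four rates enter with coefficients of size $(1\pm p)/4p$, which sum to $1/p$. Treat $A$ in the same way. Then (ii) and the concavity of the square root give
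\be
\epsilon(\delta)\le\frac{(1+x^2)^2}{8px\sqrt L}\sum_{k=H,A}\frac{\Gamma_k\sqrt{\bar\sigma_k}}{S_k}\;.
\label{upper}
\ee
Here $\bar\sigma_H=B+(1+p^2)\langle f_H\rangle+(1-p^2)\langle f_A\rangle$, averaged over the two energies used for $H$, and likewise for $A$. This bound holds for any masses, widths and heights.

For equal peaks, let $\xi=1+x^2+4\delta^2/\Gamma^2$. The average of the other peak is
\be
\frac{S/2}{\xi-4x^2+4x^2(1+x^2)/\xi}\le\frac{S/2}{4x(\sqrt{1+x^2}-x)}\;.
\label{other}
\ee
The square of the function minimized in Eq.~(\ref{star}) is $B(1+x^2)^4/x^2+S(1+x^2)^3/x^2$. Its two terms have their only minima at $x^2=1/3$ and $1/2$, so the optimum lies between these values. There Eq.~(\ref{other}) is at most $1.025\,S/[2(1+x^2)]$. Hence $\bar\sigma_k\le1.0125\,[B+S/(1+x^2)]$, and Eq.~(\ref{minimax}) follows.

With the inputs of the second example, Eq.~(\ref{floor}) leaves splittings below 1.4~GeV unresolved. A polarization of 0.2 in each beam gives $\epsilon(\delta)\simeq0.82$~GeV at every splitting and is sensitive to the sign. The option of Ref.~\cite{GGP}, polarization 0.39 at half the luminosity, gives about 0.3~GeV. An energy offset $\eta$ between the two spin settings would mimic a splitting $\eta/p$, so it must be kept well below $p\,\epsilon_*$.

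{\bf Summary:\ }
We have found the optimal scan for the mass or width of any one of $n$ interfering resonances, and for the splitting of an equal overlapping pair. Unpolarized scans test the Higgs mass sum rule down to $|\delta|\simeq2\Gamma(SL)^{-1/4}$. Transverse polarization removes this last restriction: at degeneracy, the luminosity needed for a resolution $\epsilon$ grows as $\epsilon^{-2}$ instead of $\epsilon^{-4}$. Polarized line shapes also separate CP-violating mixing from the CP-even splitting.

All errors given here are statistical and asymptotic. The lower bounds and the uniform $L^{-1/2}$ law hold with beam spread and soft radiation. The attained constants assume monochromatic beams, and a machine-level projection would have to include smearing and systematic errors. We have not addressed the theoretical uncertainty on $\Delta$\cite{Slavich}, which must also be reduced to exploit this precision.

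\end{document}
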